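\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{cor}{Corollary}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\hfill MSC 20D06, 20D20, 20G40

\bigskip

\begin{center}
{\bf\large A short proof of the pronormality theorem for subgroups of odd index in $E_6(q)$ and ${}^2E_6(q)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract} {\it Kondrat'ev, Maslova, and Revin found the values of $q$ for which every subgroup of odd index in the simple group $E_6(q)$ or ${}^2E_6(q)$ is pronormal. We prove their theorem without using maximal subgroups. The case analysis is replaced by one question: is a $2$-central involution isolated in the given subgroup?}

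\section{Introduction}

Algebraic groups are printed in bold; the groups in which we study pronormality are finite.

A subgroup $H\le G$ is called {\it pronormal} if, for each $g\in G$, some element of $\langle H,H^g\rangle$ conjugates $H$ to $H^g$. The notion is due to Ph.~Hall.

Vdovin and Revin \cite{VR} conjectured that in a simple group this property holds for all subgroups of odd index. Kondrat'ev, Maslova, and Revin verified the conjecture for most simple groups \cite{KMR1} and found counterexamples among the symplectic groups \cite{KMR2}. Of the exceptional groups of Lie type, \cite{KMR1} left open only $E_6^+(q)=E_6(q)$ and $E_6^-(q)={}^2E_6(q)$ with $q$ odd. The same authors announced the answer for these groups in \cite{Surv} and proved it in \cite{KMR}. In stating it, we identify a sign $\eps$ with the number $\pm1$.

\begin{theorem}
Let $p$ be a prime, $q=p^m$, and $\eps\in\{+,-\}$. Every subgroup of odd index in the simple group $G=E_6^\eps(q)$ is pronormal precisely when both of the following conditions hold{\rm:}

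$(a)$ $q\not\equiv\eps\pmod{18}${\rm;}

$(b)$ if $p$ is odd and $\eps=+$, then $m$ is a power of $2$.
\end{theorem}

The words ``$p$ is odd'' appear in \cite{Surv} but are missing from the statement in the arXiv version of \cite{KMR}. They are needed, since for $p=2$ the subgroups of odd index are pronormal whatever $m$ is. Together with \cite{KMR1}, the theorem gives the following.

\begin{cor}
The simple exceptional groups of Lie type having a non-pronormal subgroup of odd index are the groups $E_6^\eps(q)$ for which $(a)$ or $(b)$ fails.
\end{cor}

The proof in \cite{KMR}, the only earlier one we know, starts from the classification of maximal subgroups of odd index \cite{Ka,LS} and treats five families of them in turn. It uses induction on the field, ordinary and modular character tables, and pronormality criteria for group extensions.

We need none of these. Let $q$ be odd, let $H$ contain a Sylow $2$-subgroup $S$, let $t$ be the involution of $Z(S)$, and let $g\in N_G(S)$ have odd order. If $S$ contains an $H$-conjugate of $t$ other than $t$, then one commutator shows that $g^3\in\langle H,H^g\rangle$. This accounts for $(a)$. Otherwise Glauberman's $Z^*$-theorem applies, and $g$ normalizes $H$ as soon as $(b)$ holds. Beyond the basic theory of finite and reductive groups, we quote only Lemmas~\ref{Zstar}--\ref{Omega}.

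Several ingredients come from earlier work. The examples in Section~3 are variants of those in \cite[Propositions~1 and~2]{KMR}, with shorter verifications. Behind the first is the non-pronormality of $Sym_3$ in $\mathbb{Z}_3\wr Sym_3$, noted in \cite{KMR2}. The idea of generating $\FF_q$ by its $2$-elements, used in Lemma~\ref{Signalizer}, is from \cite{KMR}. The group $N_G(S)$ and the $S$-invariant subgroups of odd order were studied in \cite{Kond,KM}, and characteristic $2$ was settled in \cite{KMR1}; we prove what we need about them directly.

For the corresponding problem in linear and unitary groups, see \cite{GGMR,GMR}.

\section{Preliminaries}

We refer to \cite{G} for finite groups, to \cite{MT} for algebraic groups, and to \cite{Bou} for root systems. We write $[x,y]=x^{-1}x^y$. The largest normal subgroup of odd order in $H$ is $O(H)$, and $n_{2'}$ is the odd part of an integer $n$. Put $k=\overline{\FF}_p$.

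\begin{lem}\label{Sylow} {\rm\cite[Lemma~5]{VR}}
Let $S\le H\le G$, where $S$ is a Sylow subgroup of $G$. If $H^g$ is conjugate to $H$ in $\langle H,H^g\rangle$ whenever $g\in N_G(S)$, then $H$ is pronormal in $G$.
\end{lem}

\begin{proof}
Let $x\in G$ and $K=\langle H,H^x\rangle$. By Sylow's theorem, $xy\in N_G(S)$ for some $y\in K$. Then $H^{xy}$ is conjugate to $H$ in $\langle H,H^{xy}\rangle\le K$, so $H^x$ is conjugate to $H$ in $K$.
\end{proof}

\begin{lem}\label{Zstar} {\rm($Z^*$-theorem \cite{Gl})}
Let $t$ be an involution in a Sylow $2$-subgroup $S$ of a finite group $H$. If $t^H\cap S=\{t\}$, then $H=O(H)C_H(t)$.
\end{lem}

\begin{lem}\label{Local}
Let $F$ be a Steinberg endomorphism of a simple algebraic group $\bG$ over $k$, and let $Y\ne1$ be an $r$-subgroup of $\bG^F$ for a prime $r$.

$(1)$ {\rm\cite[II.5.16]{SS}} If $r\ne p$, then $Y$ normalizes a maximal torus of $\bG$.

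$(2)$ {\rm(\cite{BT}, see \cite[Theorem~26.5]{MT})} If $r=p$, then some proper $F$-stable parabolic subgroup $\bP$ of $\bG$ satisfies $Y\le R_u(\bP)$ and $N_{\bG^F}(Y)\le\bP$.
\end{lem}

\begin{lem}\label{Omega} {\rm\cite[Corollary of Theorems~1--3]{Kond}}
For odd $q$, the Sylow $2$-subgroups of $P\Omega_{10}^\pm(q)$, and hence those of $Spin_{10}^\pm(q)$, are self-normalizing.
\end{lem}

Until the end of Section~3, $p$ is odd. We now fix notation and recall some standard facts about the type $E_6$.

Let $\bG$ be the simply connected group of type $E_6$ over $k$, with maximal torus $\bT$, root system $\Phi$, root elements $x_\alpha(u)$, and Weyl group $W$ of order $2^7\cdot3^4\cdot5$. Roots have squared length $2$. Define $F$ by
$$F(x_\alpha(u))=x_{\eps\alpha}(\eps u^q).$$
Thus $F$ raises the elements of $\bT$ to the power $\eps q$. For $\eps=-$ it is the standard Frobenius map composed with the Chevalley involution, which is an outer automorphism because $-1\notin W$. Put $\hG=\bG^F$ and $Z=Z(\hG)$. Then $|Z|=(3,q-\eps)$ and $G=\hG/Z$. A subgroup $H\ge Z$ is pronormal in $\hG$ exactly when $H/Z$ is pronormal in $G$, so we work with subgroups of $\hG$ containing $Z$.

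Let $\mu$ be the minuscule fundamental weight $\omega_1$. Then $(\alpha,\mu)\in\{0,\pm1\}$ for all $\alpha\in\Phi$, and the roots orthogonal to $\mu$ form a system of type $D_5$. The orbit $W\mu$ consists of $27$ weights, and
\begin{equation}\label{inner}
3(\mu,\mu)=4,\qquad 3(\mu,\nu)\in\{1,-2\}\quad\text{for }\nu\in W\mu\setminus\{\mu\}.
\end{equation}
For $\nu\in W\mu$ we have $3\nu\in\mathbb{Z}\Phi$, so there is a cocharacter $\lambda_\nu:k^*\to\bT$ such that
$$\chi(\lambda_\nu(c))=c^{3(\chi,\nu)}\quad\text{for every character }\chi\text{ of }\bT.$$
Put $\lambda=\lambda_\mu$, $t=\lambda(-1)$, and $\bC=C_{\bG}(t)$.

As $\bG$ is simply connected, $\bC$ is connected. It is therefore the Levi subgroup of type $D_5$ defined by the roots orthogonal to $\mu$. Its center is $\lambda(k^*)$, which contains $Z(\bG)=\{\lambda(c)\mid c^3=1\}$. Its derived group is $\bD\cong Spin_{10}$, and $\bC=\bD\lambda(k^*)$. The weight $\mu$ extends to a homomorphism $\mu:\bC\to k^*$ with kernel $\bD$.

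Exactly two parabolic subgroups have $\bC$ as a Levi complement. Their unipotent radicals
$$\bU^{\pm}=\langle x_\alpha(u)\mid(\alpha,\mu)=\pm1,\ u\in k\rangle$$
are $16$-dimensional vector spaces, and the map $v\mapsto\lambda(c)v\lambda(c)^{-1}$ on $\bU^\pm$ is multiplication by $c^{\pm3}$. If $\eps=-$, then $F$ interchanges $\bU^+$ and $\bU^-$.

Put $C=\bC^F$ and $D=\bD^F\cong Spin_{10}^\eps(q)$. The group $\mu(C)\cong C/D$ is cyclic of order $q-\eps$, and the index
$$|\hG:C|=q^{16}(q^8+q^4+1)\frac{q^9-\eps}{q-\eps}$$
is odd. Fix a Sylow $2$-subgroup $S$ of $C$; it is a Sylow subgroup of $\hG$. Let $R$ be the subgroup of order $(q-\eps)_{2'}$ in $\lambda(k^*)$, so that $Z\le R\le Z(C)$. Since $\mu(\lambda(c))=c^4$, the character $\mu$ maps $R$ isomorphically onto the odd part of $\mu(C)$. Hence
\begin{equation}\label{split}
C=DS\times R.
\end{equation}

\begin{lem}\label{S}
The subgroup $S$ has the following properties.

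$(1)$ The involution $t$ acts trivially on every $S$-module of dimension less than $16$ over a field of odd characteristic.

$(2)$ $C_{\bG}(S)=\lambda(k^*)$.

$(3)$ $N_{\hG}(S)=S\times R$.
\end{lem}

\begin{proof}
The $10$-dimensional quadratic space over $\FF_q$ associated with $D$ contains nine orthonormal vectors $e_1,\dots,e_9$. Their products $e_ie_j$ in the Clifford algebra generate an extraspecial subgroup $X\le D$ of order $2^9$. Its center $\{\pm1\}$ lies in $Z(\bD)\le\lambda(k^*)$ and so equals $\langle t\rangle$. After conjugating $X$ in $C$, we may assume that $X\le S$. In odd characteristic, an absolutely irreducible $X$-module on which $t$ acts nontrivially has dimension $16$. This gives $(1)$.

A half-spin module for $\bD$ is faithful of dimension $16$, so it is irreducible for $X$. By Schur's lemma, $C_{\bD}(X)=Z(\bD)$. As $C_{\bG}(S)\le\bC=\bD\lambda(k^*)$, we get $(2)$.

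By $(2)$, $t$ is the only involution of $Z(S)$, whence $N_{\hG}(S)\le C$. Lemma~\ref{Omega} gives $N_D(S)\le N_D(S\cap D)\le S$, and $(3)$ follows from \eqref{split}.
\end{proof}

\begin{lem}\label{Signalizer}
Suppose that $\eps=-$ or $m$ is a power of $2$. If $r$ is an odd prime, then $R$ normalizes every $S$-invariant $r$-subgroup $Y$ of $\hG$.
\end{lem}

\begin{proof}
We may assume that $Y\ne1$.

Let $r\ne p$. By Lemma~\ref{Local}(1), $Y$ is an extension of a finite subgroup of $(k^*)^6$ by an $r$-subgroup of $W$, and the latter has order at most $r^4$. So $Y$ is generated by $10$ elements. By Lemma~\ref{S}(1), $t$ centralizes the Frattini quotient of $Y$, and therefore $Y$ itself \cite[Theorem~5.1.4]{G}. Thus $Y\le C$ and $[Y,R]=1$.

Let $r=p$, and take $\bP$ as in Lemma~\ref{Local}(2). Then $S\le\bP^F$. If $\bM$ is an $F$-stable Levi complement of $\bP$, then $|\bP^F:\bM^F|$ is a power of $p$, so we can choose $\bM$ to contain $S$. The nontrivial torus $Z(\bM)^\circ$ centralizes $S$, and hence equals $\lambda(k^*)$ by Lemma~\ref{S}(2). Consequently $\bM=C_{\bG}(Z(\bM)^\circ)=\bC$, and $R_u(\bP)$ is $\bU^+$ or $\bU^-$. Since this radical is $F$-stable, $\eps=+$.

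Now $Y$ is an additive subgroup of $R_u(\bP)^F\cong\FF_q^{16}$, and the set
$$\{a\in\FF_q\mid aY\subseteq Y\}$$
is a subfield of $\FF_q$. It contains every $2$-element of $\FF_q^*$, because $\lambda(c)\in O_2(C)\le S$ for each such element $c$, and cubing permutes these elements. As $m$ is a power of $2$, a proper subfield would lie in $\FF_{\sqrt q}$, whose multiplicative group has even index $\sqrt q+1$ in $\FF_q^*$. So $Y$ is an $\FF_q$-subspace, and $R$, which acts by scalars, normalizes it.
\end{proof}

\section{Two families of non-pronormal subgroups of odd index}

\begin{prop}\label{Nine}
If $q\equiv\eps\pmod{18}$, then some subgroup of odd index in $G$ is not pronormal.
\end{prop}

\begin{proof}
The weights $\mu_1=\omega_1$, $\mu_2=\omega_6-\omega_1$, $\mu_3=-\omega_6$ lie in $W\mu$, have sum $0$, and satisfy $3(\mu_i,\mu_j)=-2$ for $i\ne j$. The stabilizer of $\mu_i$ in $W$ is transitive on the ten weights $\nu\in W\mu$ with $3(\mu_i,\nu)=-2$. Hence every permutation of $\mu_1,\mu_2,\mu_3$ is induced by $W$.

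The roots orthogonal to these three weights define a Levi subgroup $\bL\le\bC$ of type $D_4$, and each $\mu_i$ extends to a linear character of $\bL$. The group $L=\bL^F$ has order $(q-\eps)^2|Spin_8^+(q)|$, so
$$|C:L|=q^8(q^4+1)\frac{q^5-\eps}{q-\eps}\equiv2\pmod4.$$
The normal subgroup
$$L_0=\{x\in L\mid \mu_i(x)/\mu_j(x)\text{ is a $2$-element for all }i,j\}$$
has odd index in $L$ and contains $Z$.

The elements $n_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ are fixed by $F$. They generate the extended Weyl group, which maps onto $W$ and meets $\bT$ in a $2$-group $E$ (see \cite{T}). Let $N$ be the stabilizer of $\{\mu_1,\mu_2,\mu_3\}$ in the extended Weyl group. It normalizes $L$ and $L_0$, and it induces $Sym_3$ on the three characters. The group $N\cap L$ is generated by $E$ and the elements $n_\alpha\in[\bL,\bL]$, where $\alpha$ runs over the roots of $\bL$. Hence $N\cap L\le L_0$. Put
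$$H=L_0N.$$
Then $H\cap L=L_0$ and $|H:L_0|$ is even, so $H$ has odd index in $\hG$.

Let $\zeta\in k^*$ have order $9$, and let $g=\lambda(\zeta)\in Z(L)$. The values of $\mu_1,\mu_2,\mu_3$ at $g$ are $\zeta^4,\zeta^{-2},\zeta^{-2}$, and their ratios are cube roots of unity. So $[N,g]$ lies in the $H$-invariant subgroup
$$B=\{x\in L\mid\mu_i(x)^3=1\text{ for all }i\},$$
and $\langle H,H^g\rangle\le HB$.

Suppose that $H$ is pronormal. Then $H^g=H^b$ for some $b\in B$, and $x=gb^{-1}\in L$ normalizes $H$. Each $a_i=\mu_i(x)$ has order $9$, and $a_1a_2a_3=1$. Let $n\in N$ interchange $\mu_i$ and $\mu_j$. At $[x,n]$ the three characters take the values $a_j/a_i$, $a_i/a_j$, and $1$. But $[x,n]\in H\cap L=L_0$, so $a_i/a_j$ is a $2$-element, which forces $a_i=a_j$. Thus $a_1^3=a_1a_2a_3=1$, a contradiction.
\end{proof}

\begin{prop}\label{Field}
If $p$ is odd, $\eps=+$, and $m$ is not a power of $2$, then some subgroup of odd index in $G$ is not pronormal.
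\end{prop}

\begin{proof}
Write $q=q_0^s$ with $s>1$ odd. Let $C_0$ and $U_0$ be the groups of $\FF_{q_0}$-points of $\bC$ and $\bU^+$, and let $U=(\bU^+)^F$. The index $|C:C_0|$ is a product of a power of $p$ and odd numbers of the form $(q^i-1)/(q_0^i-1)$. Therefore
$$H=ZC_0U_0$$
has odd index in $\hG$. Also $H\cap U=U_0$.

Let $c$ generate $\FF_q^*$, and let $g=\lambda(c)$. Since $(q-1)/(q_0-1)>3$, we have $c^3\notin\FF_{q_0}$, so $H^g\cap U=U_0^g\ne U_0$. On the other hand, $\langle H,H^g\rangle$ lies in $ZC_0U$, which normalizes both $U$ and $U_0$. So every conjugate of $H$ in $\langle H,H^g\rangle$ meets $U$ in $U_0$, and $H^g$ is not one of them.
\end{proof}

\section{Proof of the theorem}

Conditions $(a)$ and $(b)$ are necessary by Propositions~\ref{Nine} and~\ref{Field}. Assume now that they hold.

First let $p$ be odd, and let $H\ge Z$ be a subgroup of odd index in $\hG$. Passing to a conjugate, we may assume that $S\le H$. By Lemmas~\ref{Sylow} and~\ref{S}(3), it suffices to take $g\in R$ and show that $H^g$ is conjugate to $H$ in $K=\langle H,H^g\rangle$.

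\medskip

C~a~s~e~~1: $t^H\cap S=\{t\}$.

By Lemma~\ref{Zstar}, $H=O(H)C_H(t)$. The element $g\in Z(C)$ centralizes $C_H(t)$. For every prime $r$, the group $O(H)$ has an $S$-invariant Sylow $r$-subgroup \cite[Theorem~6.2.2]{G}. These subgroups generate $O(H)$, and by $(b)$ and Lemma~\ref{Signalizer}, $g$ normalizes each of them. Hence $H^g=H$.

\medskip

C~a~s~e~~2: $t\ne t^h\in S$ for some $h\in H$.

The torus $\lambda(k^*)^h$ is the center of $C_{\bG}(t^h)$, and this centralizer contains $t$. So $\lambda(k^*)^h\le\bC$, and $\lambda(k^*)^{hx}\le\bT$ for some $x\in\bC$. Cocharacters of $\bT$ that are conjugate under $\bG$ are conjugate under $W$. Thus there is $\nu\in W\mu$ with
$$\lambda(c)^{hx}=\lambda_\nu(c)\quad\text{for all }c\in k^*.$$
Here $\nu\ne\mu$, since $t^{hx}\ne t$.

Write $g=\lambda(c)$. Then $\mu(g)=c^4$, while $\mu(g^h)=\mu(g^{hx})\in\{c,c^{-2}\}$ by \eqref{inner}. The commutator
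$$y=g^{-1}g^h=(h^{-1})^gh$$
therefore lies in $K\cap C$ and satisfies $\mu(y)\in\{c^{-3},c^{-6}\}$.

The subgroup $K\cap DS$ contains $S$ and is normal in $K\cap C$ by \eqref{split}. The Frattini argument and Lemma~\ref{S}(3) give
$$K\cap C=(K\cap DS)\,N_{K\cap C}(S)=(K\cap DS)\times(K\cap R).$$
Let $z\in K\cap R$ be the second component of $y$. As $\mu(y)$ has odd order and $\mu(DS)$ is a $2$-group, $\mu(z)=\mu(y)$. Since $\mu(g^3)=c^{12}$ and $\mu$ is injective on $R$, the element $g^3$ equals $z^{-4}$ or $z^{-2}$. Hence $g^3\in K$.

By $(a)$, $9$ does not divide $q-\eps$, so $Z$ is the Sylow $3$-subgroup of $R$. Thus $g\in\langle g^3\rangle Z\le K$, and $g$ itself is the required conjugating element.

\medskip

Finally, let $p=2$. Now let $H$ be a subgroup of $G$ containing a Sylow $2$-subgroup $S$ of $G$. Take the standard $BN$-pair of $G$ with $B=N_G(S)=ST$, where $T=B\cap N$ is abelian and normal in $N$. The Bruhat decomposition $G=SNS$ gives $H=S(H\cap N)S$, so
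$$H_0=\langle S^n\mid n\in H\cap N\rangle$$
is normal in $H$. By the Frattini argument, $H=H_0(H\cap T)$. The group $T$ normalizes each $S^n$ and centralizes $H\cap T$. Hence $N_G(S)=ST$ normalizes $H$, and $H$ is pronormal by Lemma~\ref{Sylow}. The theorem is proved.

\end{document}
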